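# Strong-pump phase diagram of a repulsively driven condensate in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field phase diagram of a Bose-Einstein condensate coupled to a cavity by a deep repulsive pump lattice, keeping all bands and arbitrary cavity fields. The growing band gap does not by itself limit the ordered phase. The P-band response saturates, and at an oblique pump angle an S-band response keeps an ideal condensate ordered at arbitrarily large pump depth. Collisions remove this second contribution. Closer to resonance we find a first-order transition, located in closed form, into a phase whose cavity lattice depth locks to the pump depth $V_p$. This phase remains metastable at positive detuning, up to a boundary that scales as $V_p^{-1/3}$.

---

A condensate that scatters light from a standing-wave pump into a cavity can lower its energy by forming a Bragg grating [1,2]. Zupancic *et al.* [3] showed that this also happens in a repulsive pump lattice, where the cavity field cancels part of the pump light. The lower boundary of their ordered phase turns back towards zero cavity detuning $\Delta_c$ as the pump deepens. They attributed this finite extent to the rising energy of the P band. For $\Delta_c>0$ they found a metastable ordered state, which gives way to repeated light pulses when its energy minimum disappears. Limit cycles had been predicted in related models [4–6].

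The theory of this phase diagram rests on a threshold criterion, a weak-lattice expansion and numerical minimization [3]. Later work evaluated the susceptibility numerically and found a maximum followed by a slow decrease [7,8], and computed how the excitation bands depend on the pump angle [9]. A classical interference argument bounds the cavity field by the pump field [10], and an imbalanced pump gives a first-order transition between two field quadratures [11]. To our knowledge, none of the boundaries has been obtained analytically at strong pumping. In this letter we derive them, and find a further transition that occurs already with a balanced pump. All proofs are in the Supplemental Material.

We use the zero-temperature model of Ref. [3], with $\hbar$, the recoil energy and the optical wave number set to one. Let $u=\boldsymbol k_p\cdot\boldsymbol r$ and $v=\boldsymbol k_c\cdot\boldsymbol r$. The wave vectors enclose an angle $0<\theta\le\pi/2$, and we write $c=\cos\theta$, $\sigma=\sin\theta$. The pump and cavity amplitudes are $s=\sqrt{V_p}$ and $\beta=\sqrt{U_0}\langle\hat a\rangle$, so the cavity lattice depth is $V_c=|\beta|^2$. For $N$ atoms with dispersive shift $U_0>0$ and cavity decay rate $\kappa$, set $\delta=\Delta_c/NU_0$ and $\bar\kappa=\kappa/NU_0$. The energy per atom is

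$$F(\beta)=e(s,\beta)-\delta|\beta|^2,\qquad e(s,\beta)=\min_{\int\psi^2=1}\int\Big[|\nabla\psi|^2+|f|^2\psi^2+\frac g2\psi^4\Big],\tag{1}$$

where $f=s\cos u+\beta\cos v$ is the total field and $\int$ is the average over $0\le u,v<2\pi$. As in Ref. [3], the contact interaction $g$ is zero unless stated otherwise. Steady states obey $\partial F/\partial\beta^*=i\bar\kappa\beta$.

For small fields, $e=E_0(s)+\frac12|\beta|^2-R\,(\mathrm{Re}\,\beta)^2+\dots$, where $R=-4V_p\chi_{\rm sp}$ in the notation of Ref. [3]. The criterion for superradiance given there reads

$$RD>D^2+\bar\kappa^2,\qquad D=\tfrac12-\delta .\tag{2}$$

Our first result controls $R$, with all bands included:

$$R\ \ge\ \frac{E_0'(s)^2}{2\sin^2\theta}\ \ \text{for all }V_p,\qquad R>\frac1{2\sin^2\theta}\ \ \text{for }V_p\ge7,\qquad \lim_{V_p\to\infty}R=\frac1{2\sin^2\theta}.\tag{3}$$

The first bound involves only the ground-state energy of the pump lattice. It is exact in the deep limit and in the first two orders for weak lattices, where $R=V_p(1-V_p/4)/2\sigma^2+O(V_p^3)$. At $60^\circ$ this gives $-V_p\chi_{\rm sp}\simeq(V_p/6)(1-V_p/4)$, which corrects both coefficients of Eq. (7) in the arXiv version of Ref. [3].

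The limit has two parts, $\frac12+\frac12\cot^2\theta$. The first is the P-band response, a displacement of the atomic planes. It saturates at the value that cancels the dispersive shift. The second is an S-band response. At an oblique angle the cavity field changes the steepness of the total field along each nodal plane. This modulates the zero-point energy, and the atoms redistribute within the planes.

Consequently, for $\bar\kappa<1/4\sigma^2$, the lower threshold converges to

$$\delta_\infty=\frac12-\frac1{4\sigma^2}-\sqrt{\frac1{16\sigma^4}-\bar\kappa^2}\ \xrightarrow{\ \bar\kappa\to0\ }\ -\frac12\cot^2\theta .\tag{4}$$

For $\delta_\infty\le\delta<0$, Eq. (2) holds and an ordered steady state exists at every $V_p\ge7$. With the parameters of Ref. [3] ($\theta=60^\circ$, $NU_0\approx2\pi\times12.2$ MHz, $\bar\kappa\approx0.012$), the asymptote lies at $\Delta_c\approx-2\pi\times2.0$ MHz. The reported convergence to $\Delta_c=0$ therefore cannot follow from the band structure of an ideal condensate alone. Collisions are enough to produce it asymptotically, because

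$$\lim_{V_p\to\infty}R=\tfrac12\qquad\text{for every fixed }g>0 .\tag{5}$$

The threshold says nothing about large cavity fields. To treat them we set $\kappa=0$, as in the free-energy analysis of Ref. [3]. All minima of $F$ then lie at real $\beta=\pm b$. For bounded $b$,

$$F(b)-F(0)\ \longrightarrow\ m(cb)-\delta b^2\qquad(V_p\to\infty),\tag{6}$$

where $m(\lambda)$ is the lowest $2\pi$-periodic eigenvalue of $-\sigma^2\partial_v^2+\lambda\sin v$. At fixed $\delta<-\frac12\cot^2\theta$ the normal state is the global minimum in all sufficiently deep lattices. At fixed $-\frac12\cot^2\theta<\delta<0$ the ground state is ordered and $V_c$ stays bounded. The onset in the limit (6) is continuous.

A different phase appears for $\delta=-d/\sqrt{V_p}$ with fixed $d>0$. The atoms now collect where $|\nabla f|$ is smallest on the nodal line $f=0$. When $V_c=V_p$ the nodal lines cross, and the zero-point energy drops from order $V_p^{1/2}$ to order $V_p^{1/3}$. Near a crossing the atoms are described by the parameter-free eigenvalue

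$$\varepsilon(\mu)=\min\operatorname{spec}\big[-\partial_X^2-\partial_Y^2+(XY-\mu)^2\big],\qquad b=s+\mu(\sigma s)^{1/3}.\tag{7}$$

Its minimum $\varepsilon_*$ lies between $1.018$ and $1.191$. With $\eta=\operatorname{artanh}(\cos\theta)$, the ground state changes discontinuously at

$$\delta_1=-\frac{1}{\sqrt{V_p}}\Big[d_*-\varepsilon_*\sigma^{2/3}\cosh^2\!\frac\eta3\;V_p^{-1/6}+o(V_p^{-1/6})\Big],\qquad d_*=\sqrt{\sin\theta\,\cosh^3\frac\eta3}.\tag{8}$$

Across this line $V_c/V_p$ jumps from $\tanh^2(\eta/3)$ to $1$, up to corrections that vanish for deep lattices. At $60^\circ$, $d_*\approx0.954$ and the jump is from $0.033$ to $1$. Above the line the cavity is locked to the pump, $V_c/V_p=1+O(V_p^{-1/3})$. The coefficient $d_*$ and the limiting jump are unchanged by any fixed $g>0$.

The locked state continues to $\delta>0$ as a local minimum. The largest detuning at which $F$ has any local minimum is

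$$\delta_+=\frac{\lambda_*}{2}\Big(\frac{\sin\theta}{V_p}\Big)^{1/3}[1+o(1)],\qquad \lambda_*=\max_\mu\varepsilon'(\mu)\in(0,\infty).\tag{9}$$

Ref. [3] identifies the loss of this minimum with the onset of pulses. Under that identification, Eq. (9) is the strong-pump boundary of the dynamic region. The table summarizes the phases for $\kappa=g=0$ and $V_p\to\infty$.

| Detuning | State | Cavity lattice depth |
|---|---|---|
| fixed $\delta<-\frac12\cot^2\theta$ | normal | $0$ |
| fixed $-\frac12\cot^2\theta<\delta<0$ | modulated planes | bounded, nonzero |
| $\delta=-d/\sqrt{V_p}$, $d>d_*$ | weak cavity field | $V_c/V_p\le\tanh^2(\eta/3)+o(1)$ |
| $\delta=-d/\sqrt{V_p}$, $0<d<d_*$ | locked | $V_c/V_p\to1$ |
| $0<\delta<\delta_+$ | locked, metastable | $V_c/V_p\to1$ |
| $\delta>\delta_+$ | no local minimum | none |

We have obtained the threshold, a first-order line and the limit of metastability without truncating the bands. The two inequalities in Eq. (3) apply at depths already reached in experiment, and they can be tested by varying the pump angle in a weakly interacting gas. Equations (6)–(9) are asymptotic and neglect cavity loss. We have not determined the depth at which the first-order line begins, nor the numerical value of $\lambda_*$. Heating and the dynamics of the pulses also remain outside this analysis.

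## Supplemental Material

### Theory

Constants $C$ and $c_0$ are positive and depend only on $\theta$ and $g$. The amplitude $s$ is large unless a range is stated. The kinetic energy density is $|\nabla w|^2=w_\parallel^2+\sigma^2w_v^2$, with $w_\parallel=w_u+cw_v$.

The imaginary part of $\beta$ enters Eq. (1) only through $(\mathrm{Im}\,\beta)^2\cos^2v$. Thus $e$ increases with $(\mathrm{Im}\,\beta)^2$, and global minima for $\delta<0$ are real. For $g=0$, $e$ is analytic, and second-order perturbation theory shows that it is strictly concave in $(\mathrm{Im}\,\beta)^2$. All local minima are then real as well.

On the real axis $e$ is even in $b$, and $e(s,b)=e(b,s)$. Moreover $e-b^2$ is concave in $b$, because $f^2-b^2$ is concave at every point.

**An exact form of the energy**

Let $g\ge0$. Let $\psi_0(u)>0$ be the minimizer at $b=0$, with chemical potential $\Lambda$. Write $\rho=\psi_0^2$ and $\langle\cdot\rangle=\int\rho\,(\cdot)$. Define a periodic function $G$ by

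$$(\rho G)'=2s\rho\cos u,\qquad G(0)=0 .\tag{S1}$$

We use the standard substitution $\psi=\psi_0w$ with $\langle w^2\rangle=1$ [12]. The energy relative to $E_0$ becomes

$$\big\langle|\nabla w|^2+(2sb\cos u\cos v+b^2\cos^2v)w^2+\tfrac g2\rho(w^2-1)^2\big\rangle .$$

By Eq. (S1), the interference term equals $-2b\langle G\cos v\,ww_u\rangle$. Insert $w_u=w_\parallel-cw_v$, integrate by parts in $v$ and complete the square. This gives

$$\Big\langle(w_\parallel-bGw\cos v)^2+\sigma^2w_v^2+cbG\sin v\,w^2+b^2(1-G^2)\cos^2v\,w^2+\tfrac g2\rho(w^2-1)^2\Big\rangle .\tag{S2}$$

We need two properties of $G$. It is bounded uniformly in $s$, and it tends to $\pm1$ uniformly within any distance $X/\sqrt s$ of the wells $u=\pm\pi/2$. By symmetry it suffices to take $x=u-\pi/2\in[0,\pi/2]$, where

$$G(x)=\frac{2s}{\rho(x)}\int_x^{\pi/2}\rho\sin x'\,dx' .$$

A Gaussian trial state gives $E_0\le s+C\sqrt s$. Hence $\langle\cos^2u\rangle\le C/s$. The one-dimensional Sobolev inequality gives $\rho\le C\sqrt s$, so $\Lambda\le2s$. Evaluating the equation for $\psi_0$ at its maximum shows $g\rho\le\Lambda$.

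The function $y=-\psi_0'/\psi_0$ therefore obeys $y'\ge y^2-s^2\sin^2x$. It cannot cross the curve $2s\sin x+2\sqrt s$ downwards. Since $y(\pi/2)=0$, it lies below this curve everywhere. Where $s\sin^2x\ge4$ we obtain

$$3s\sin x\,\rho(x)\ge y\rho=\int_x^{\pi/2}\!\big[\psi_0'^2+(s^2\sin^2x'+g\rho-\Lambda)\rho\big]dx'\ge\frac{s^2}2\sin x\int_x^{\pi/2}\!\rho\sin x'\,dx',$$

so $G\le12$ there.

In the variable $X=\sqrt s\,x$, the equation for $\psi_0$ tends to that of a harmonic oscillator, since $g\rho/s\to0$. Thus $\rho(x)/\rho(0)\to e^{-X^2}$ locally uniformly. The bound $G\le12$ controls the tail of the integral, and so $G\to2e^{X^2}\int_X^\infty X'e^{-X'^2}dX'=1$. This proves both properties. It follows that

$$\langle G^2\rangle\to1,\qquad n:=E_0'(s)=2s\langle\cos^2u\rangle=\langle G\sin u\rangle\to1 .\tag{S3}$$

**Bounds on the response**

Expanding the energy to second order in $b$ gives

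$$R=-\min_w\big\langle|\nabla w|^2+2g\rho w^2+4s\,w\cos u\cos v\big\rangle .$$

The steps that led to Eq. (S2) turn the bracket into

$$\big\langle(w_\parallel-G\cos v)^2-G^2\cos^2v+\sigma^2w_v^2+2g\rho w^2+2cGw\sin v\big\rangle .$$

Drop the square and minimize the rest separately at each $u$. Then

$$R\le\frac12\langle G^2\rangle+\frac{c^2}2\Big\langle\frac{G^2}{\sigma^2+2g\rho}\Big\rangle .\tag{S4}$$

For $g=0$, the trial function $w=A(\cos u\cos v+c\sin u\sin v)$ gives the bracket the value $\sigma^2A^2/2+nA$. Hence

$$n^2\le2\sigma^2R\le\langle G^2\rangle\qquad\text{at every depth.}$$

With Eq. (S3), this proves the first and third statements of Eq. (3).

For $g>0$, the trial function $A\cos u\cos v$ gives $R\ge n^2/(2+4g\langle\rho\cos^2u\rangle)$. This tends to $\frac12$, because $\langle\rho\cos^2u\rangle\le C/\sqrt s$. In the last term of Eq. (S4), points within $X/\sqrt s$ of a well contribute at most $CX/\sqrt s$, and the others at most $C/X^2$. That term therefore tends to zero, which proves Eq. (5).

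For weak lattices and $g=0$, $\psi_0\simeq1-(V_p/8)\cos2u$, so $n\simeq s(1-V_p/8)$. The momenta $\boldsymbol k_c\mp\boldsymbol k_p$ have energies $2\mp2c$ and are coupled by $V_p/4$. Inverting this $2\times2$ block gives

$$R=\frac{V_p}2\Big(1-\frac{V_p}{16}\Big)^2\,\frac{4-V_p/2}{4\sigma^2}+O(V_p^3),$$

which is the expansion quoted in the main text.

Finally, let $\delta<0$ and suppose Eq. (2) holds. The planar vector field $\partial F/\partial\beta^*-i\bar\kappa\beta$ points outwards for $|\beta|>s/|\delta|$, so its total index is $+1$. Its Jacobian determinant at the origin is $D(D-R)+\bar\kappa^2<0$, so the origin has index $-1$. There must be another zero, which is an ordered steady state.

**An explicit depth**

We show that $n>1$ for $g=0$ and $s^2\ge7$, which completes Eq. (3). In this paragraph $\psi_0$ is normalized on $0\le x\le\pi/2$, and $\rho_e=\rho(\pi/2)$.

The function $\psi_0$ is decreasing, because $\psi_0'$ vanishes at both ends and $\psi_0''$ changes sign once, from negative to positive. The comparison function $\Psi=e^{s\cos x}/\cos(x/2)$ is also decreasing. Direct differentiation shows that the Wronskian $J=\Psi\psi_0'-\Psi'\psi_0$ satisfies

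$$J'=\Big(s-\tfrac14-E_0-\tfrac12\tan^2\tfrac x2\Big)\Psi\psi_0,\qquad J(0)=0,\qquad J(\tfrac\pi2)=(s-\tfrac12)\,\Psi\psi_0\big|_{\pi/2}>0 .$$

Thus $J$ is concave and increasing on an initial interval, and decreasing on the remainder, if there is one. It follows that $J(x)\ge(2x/\pi)J(\pi/2)\ge(1-\cos x)J(\pi/2)$.

Integrating $(\rho\sin x)'$ and using $\tan(x/2)\sin x=1-\cos x$ gives

$$n=1-\rho_e+2\int_0^{\pi/2}\frac{\psi_0J}{\Psi}\sin x\,dx .$$

Now use $\psi_0(x)\ge\psi_0(\pi/2)$ and $\Psi(\pi/2)/\Psi(x)\ge e^{-s\cos x}$:

$$n-1\ge\rho_e\Big[(2s-1)\int_0^1(1-z)e^{-sz}dz-1\Big]\ge\rho_e\,\frac{s^2-3s+1}{s^2}.$$

The right-hand side is positive for $s^2\ge7$.

**Zero-point energy on the nodal line**

From here on $g=0$ unless stated otherwise. Let $S=\max(s,b)$ and $\gamma=\min_{f=0}|\nabla f|$. We prove

$$|e(s,b)-\gamma|\le\frac{CS}{\sqrt{\gamma+S^{2/3}}}.\tag{S5}$$

The mechanism is the confinement by transverse zero-point energy known from Refs. [13,14]. We need an error bound that stays uniform as the nodal lines approach a crossing.

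By symmetry take $b\le s$. With $p=s\sin u$ and $q=b\sin v$, we have $|\nabla f|^2=p^2+q^2+2cpq$. On the nodal line, $p^2-q^2=s^2-b^2$. Write $t=b/s=\tanh\phi$ and $|q|=\sqrt{s^2-b^2}\sinh\xi$, with $0\le\xi\le\phi$. For opposite signs of $p$ and $q$, $|\nabla f|^2=\sigma(s^2-b^2)\cosh(2\xi-\eta)$. Minimizing over $\xi$ gives $\gamma=s\Gamma(t)$, where

$$\Gamma(t)^2=\sigma(1-t^2)\cosh\big[\max(\eta-2\phi,0)\big].\tag{S6}$$

Equivalently, $\Gamma^2=1+t^2-2ct$ for $t\le\tanh(\eta/2)$, and $\Gamma^2=\sigma(1-t^2)$ from there to $t=1$. In particular $\sigma|s^2-b^2|\le\gamma^2\le S^2$.

*Lower bound.* Suppose $|\nabla f|^2\ge\gamma_0^2-2S|f|$ on the support of a normalized $\varphi$. For $0<\epsilon<1$, put $\boldsymbol a=\sqrt{1-\epsilon}\,\nabla f/\max(|\nabla f|,\gamma_0)$. Then $|\nabla\cdot\boldsymbol a|\le4S/\gamma_0$. Expanding $\int|\nabla\varphi+f\boldsymbol a\varphi|^2\ge0$ gives

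$$\int(|\nabla\varphi|^2+f^2\varphi^2)\ge\int\Big[(1-\epsilon)\gamma_0+\epsilon f^2-\frac{6S|f|}{\gamma_0}\Big]\varphi^2\ge(1-\epsilon)\gamma_0-\frac{9S^2}{\epsilon\gamma_0^2}.$$

Choose $\epsilon=3S\gamma_0^{-3/2}$. The result is

$$\int(|\nabla\varphi|^2+f^2\varphi^2)\ge\gamma_0-6S/\sqrt{\gamma_0},\tag{S7}$$

and this is trivially true if the chosen $\epsilon$ is at least one.

The hypothesis holds everywhere with $\gamma_0=\gamma$. To see this, note that $|\nabla f|^2\ge h(p^2)$, where $h(P)=P+q^2-2c|q|\sqrt P$. Let $P_0=s^2-b^2+q^2$. Then $h(P_0)\ge\gamma^2$ and $|p^2-P_0|\le2s|f|$. Since $h'\le1$ everywhere and $h'\ge0$ for $P\ge P_0$, we get $h(p^2)\ge\gamma^2-2s|f|$.

*Upper bound.* First let $\gamma^{3/2}\ge Ks$, with $K$ a large fixed constant. Take $\varphi=\chi\,e^{-f^2/2\gamma}$, where $\chi$ is a smooth cutoff of radius $L=\gamma^{1/4}s^{-1/2}$ around a point at which $\gamma$ is attained. Integration by parts gives the energy

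$$\int e^{-f^2/\gamma}|\nabla\chi|^2+\int\varphi^2\Big[\gamma+(|\nabla f|^2-\gamma^2)\Big(\frac1\gamma-\frac{f^2}{\gamma^2}\Big)+\frac{f\nabla^2 f}{\gamma}\Big].$$

In this disc $\nabla f$ varies by at most $2\gamma/\sqrt K$, so $f$ can be used as a coordinate. The Gaussian width $\gamma^{-1/2}$ is smaller than $L$. After normalization, the first term is therefore at most $C/L^2$, and the mean of $|f|^j$ is at most $C\gamma^{j/2}$ for $j\le3$.

At the centre, the Lagrange condition gives $\nabla|\nabla f|^2=\nu\nabla f$ with $|\nu|\le4s$. Taylor expansion of $|\nabla f|^2-\nu f$ then shows $\big||\nabla f|^2-\gamma^2\big|\le4s|f|+Cs^2L^2$. The total error is at most

$$C\big(L^{-2}+s/\sqrt\gamma+s^2L^2/\gamma\big)\le Cs/\sqrt\gamma .$$

If instead $\gamma^{3/2}<Ks$, then $s-b\le Cs^{1/3}$. A bump of radius $s^{-1/3}$ at $(u,v)=(0,\pi)$ has energy at most $Cs^{2/3}$. Together with Eq. (S7) and $e\ge0$, this proves Eq. (S5).

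Both trial states satisfy $\varphi^2/\!\int\varphi^2\le CS^{3/4}$, and the collision energy is nonnegative. Hence $e=\gamma+O(S^{3/4})$ for every fixed $g>0$.

**Weak cavity fields**

For $|t|\le\frac12$, set $\tau=t\cos v$ and replace $u$ by the angle $U$ defined by

$$\cos u=\frac{\cos U-\tau}{1-\tau\cos U},\qquad\sin u=\frac{\sqrt{1-\tau^2}\,\sin U}{1-\tau\cos U}.$$

Then $f=s(1-\tau^2)\cos U/(1-\tau\cos U)$, so the nodal line no longer moves with $t$. In these coordinates the metric, the Jacobian and the factor multiplying $s^2\cos^2U$ are positive, smooth in $t$ and independent of $s$. For any fixed trial function, the first two $t$-derivatives of the Rayleigh quotient are thus bounded by $C$ times the quotient itself.

Taking the minimum gives $|\partial_te|\le Ce$ and $\partial_t^2e\le Ce$. Since $e\le Cs$ and $e$ is even in $b$,

$$|\partial_be|\le C,\qquad\partial_be\le Cb/s\qquad(0\le b\le s/2).\tag{S8}$$

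It follows that $e(s,b)-E_0\ge-Cb$ for all $b\ge0$, where for $b>s/2$ we use $e\ge0$. Minimizers of $F$ at fixed $\delta<0$ therefore stay bounded.

We next show that

$$m(\lambda)>-\lambda^2/2\sigma^2\qquad(\lambda\ne0).\tag{S9}$$

Shift $v$ so that the potential is $\lambda\cos v$. Write the normalized ground state as $a_0+\sqrt2\sum_{j\ge1}a_j\cos jv$, and let $T=\sum j^2a_j^2>0$. By the Cauchy-Schwarz inequality, the mean of $\cos v$ obeys

$$\Big|\sqrt2a_0a_1+\sum_{j\ge1}a_ja_{j+1}\Big|\le\sqrt T\Big(2a_0^2+\sum_{j\ge1}\frac{a_j^2}{(j+1)^2}\Big)^{1/2}<\sqrt{2T}.$$

Minimizing $\sigma^2T-|\lambda|\sqrt{2T}$ over $T$ gives Eq. (S9). Perturbation theory gives $m=-\lambda^2/2\sigma^2+O(\lambda^4)$.

Now let $b$ be bounded and let $\psi$ be the ground state. Dropping the square in Eq. (S2) yields

$$e-E_0\ge\int\psi^2\big[m(cbG)-b^2|1-G^2|\big].$$

Since $\int f^2\psi^2\le Cs$, the weight of $\psi^2$ farther than $X/\sqrt s$ from the wells is at most $C/X^2$. The properties of $G$ and Eq. (S9) then give, uniformly for bounded $b$,

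$$e-E_0\ge m(cb)-o(1),\qquad e-E_0\ge-\big[\tfrac12\cot^2\theta+o(1)\big]b^2 .\tag{S10}$$

For the matching upper bound, let $\varphi(v)$ be the eigenfunction belonging to $m(cb)$. In the well at $u=\pi/2$, take $w=\chi(x)[\varphi+x(b\varphi\cos v-c\varphi')]$ with a fixed cutoff $\chi$. The square in Eq. (S2) vanishes at $x=0$, $G=1$, where $\rho$ concentrates. The normalized energy therefore tends to $m(cb)$. This proves Eq. (6), and the convergence is locally uniform by Eq. (S8).

For $\delta<-\frac12\cot^2\theta$, the second bound in Eq. (S10) makes $b=0$ the global minimum. For $-\frac12\cot^2\theta<\delta<0$, the right-hand side of Eq. (6) has a negative minimum. By the strict inequality (S9), its minimizers tend to zero as $\delta$ decreases to $-\frac12\cot^2\theta$.

**Crossing nodal lines**

The operator in Eq. (7) can be bounded by Simon's argument [13]. The harmonic oscillator bound gives $-\partial_X^2+(XY-\mu)^2\ge|Y|$, and likewise with $X$ and $Y$ exchanged. The operator is therefore at least $\frac12(-\partial_X^2-\partial_Y^2+|X|+|Y|)$. Its spectrum is discrete, and its simple lowest eigenvalue is analytic in $\mu$.

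The same inequality gives $\varepsilon\ge1.018$, from the first zero of the derivative of the Airy function. A Gaussian trial state gives $\varepsilon(0)\le\frac32\,2^{-1/3}<1.191$.

We claim that, for $b=s+\mu(\sigma s)^{1/3}$ and locally uniformly in $\mu$,

$$(\sigma s)^{-2/3}e\to\varepsilon(\mu),\qquad(\sigma s)^{-1/3}\partial_be\to\varepsilon'(\mu).\tag{S11}$$

Around the saddles $(0,\pi)$ and $(\pi,0)$, use Cartesian axes along the bisectors of $\boldsymbol k_p$ and $\boldsymbol k_c$, with length unit $(\sigma s)^{-1/3}$. On bounded sets,

$$f=\pm(\sigma s)^{1/3}\big[XY-\mu+O(s^{-2/3})\big].$$

Compactly supported trial states give the upper bound on $e$.

For the lower bound, take a partition of unity $\sum\chi_j^2=1$ that separates discs of radius of order $Ms^{-1/3}$ around the saddles from their exterior. The energy of $\psi$ equals the sum of the energies of the $\chi_j\psi$, minus $\sum\int|\nabla\chi_j|^2\psi^2\le Cs^{2/3}/M^2$ [15]. Inside the discs, the energy per unit weight is at least $(\sigma s)^{2/3}[\varepsilon(\mu)-o(1)]$.

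Outside, we use $|\nabla f|^2\ge(1-c)(p^2+q^2)$, together with $|f|\ge s$ near the other two critical points. Equation (S7) then applies with $\gamma_0=c_0Ms^{2/3}$. Letting $s\to\infty$ and then $M\to\infty$ gives the first limit in Eq. (S11). It also shows that the exterior weight is at most $C/M$, so $\int\psi^2\cos^2v\to1$.

The rescaled energies minus $\mu^2$ are concave and converge to a differentiable function. Their values and derivatives thus converge locally uniformly, which completes Eq. (S11). Comparison with Eq. (S5) shows $\varepsilon(\mu)=\sqrt{2|\mu|}+O(|\mu|^{-1/4})$ at large $|\mu|$. In particular, the minimum $\varepsilon_*$ is attained.

**The first-order line**

Let $\delta=-d/s$, with $d$ in a compact subset of $(0,\infty)$. Since $F\ge sdt^2$ and $F(0)\le Cs$, minimizers have bounded $t$. For any fixed $g\ge0$ the nodal estimate gives, uniformly for such $t$,

$$F/s\to\Phi_d(t)=\Gamma(t)+dt^2 .$$

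Here $\Phi_d(1)=d$, and $\Phi_d(t)>d$ for $t>1$. So $t=1$ is the unique minimizer exactly when $d<\min_{t<1}\Gamma(t)/(1-t^2)$. By Eq. (S6),

$$\frac{\Gamma^2}{(1-t^2)^2}=\sigma\cosh^2\phi\,\cosh\big[\max(\eta-2\phi,0)\big].$$

The logarithmic derivative of this expression is $2\tanh\phi-2\tanh[\max(\eta-2\phi,0)]$. It is increasing and vanishes only at $\phi=\eta/3$. The minimum is therefore $d_*^2=\sigma\cosh^3(\eta/3)$, attained at $t_*=\tanh(\eta/3)$.

At $d=d_*$ the minimizers of $\Phi_d$ are exactly $t_*$ and $1$. For $d>d_*$, the identity $\Phi_d=\Phi_{d_*}+(d-d_*)t^2$ shows that every minimizer has $t\le t_*$. This proves the jump and its leading position, with or without collisions.

For $g=0$, consider the minimum of $F$ near $t=1$. Equation (S5) gives

$$F\ge ds+c_0\sqrt{s|b-s|}-C|b-s|-Cs^{2/3},$$

while $F(s)\le ds+Cs^{2/3}$. Hence $|b-s|\le Cs^{1/3}$, which is the locking relation. By Eq. (S11), the energy of this branch is $ds+\varepsilon_*(\sigma s)^{2/3}+o(s^{2/3})$.

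The branch near $t_*$ has energy $s[d_*+t_*^2(d-d_*)+o(d-d_*)]+O(\sqrt s)$. The two branches have slopes $s[1+o(1)]$ and $s[t_*^2+o(1)]$ in $d$, so they cross exactly once near $d_*$. Equating them and using $1-t_*^2=\cosh^{-2}(\eta/3)$ gives Eq. (8).

**End of the metastable branch**

A local minimum at $b>0$ requires $\delta=\partial_be/2b$. We bound this ratio in four ranges of $b$.

For $b\le s/2$, it is at most $C/s$ by Eq. (S8).

For $b\ge2s$, the Hellmann-Feynman theorem gives $b\,\partial_be+s\,\partial_se=2\int f^2\psi^2\le Cb$. Equation (S8) with $s$ and $b$ exchanged gives $|\partial_se|\le C$. The ratio is again at most $C/s$.

For $s/2\le b\le2s$ and $|b-s|\ge Ms^{1/3}$ with $M\ge2$, concavity of $e-b^2$ gives

$$\partial_be\le\frac{e(s,b)-e(s,b-\ell)}\ell+\ell .$$

Take $\ell=M^{-1/8}s^{1/3}$. On this interval $\gamma\ge c_0M^{1/2}s^{2/3}$ and $|\partial_b\gamma|\le Cs/\gamma$. The error in Eq. (S5) is at most $CM^{-1/4}s^{2/3}$. Therefore $\partial_be\le CM^{-1/8}s^{1/3}$.

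For $|b-s|\le Ms^{1/3}$, Eq. (S11) applies.

The last two estimates imply $\varepsilon'(\mu)\le C|\mu|^{-1/8}$ at large $|\mu|$. Since also $\varepsilon\to\infty$, the derivative $\varepsilon'$ attains a finite positive maximum $\lambda_*$, say at $\mu_*$. Letting $s\to\infty$ and then $M\to\infty$ gives

$$\sup_{b>0}\frac{\partial_be}{2b}=\frac{\lambda_*}2\,\sigma^{1/3}s^{-2/3}[1+o(1)] .\tag{S12}$$

For $\delta$ above this supremum, $F$ is strictly decreasing on $b\ge0$ and has no local minimum.

Conversely, let $\delta\ge0$ be at most a fixed fraction, smaller than one, of the right-hand side of Eq. (S12). Then $\partial_bF>0$ at $\mu_*$. Because $\varepsilon\to\infty$ as $\mu\to-\infty$, there is a $\mu_1<\mu_*$ with $\varepsilon'(\mu_1)<0$, and there $\partial_bF<0$. A local minimum on the real axis lies between these two points.

It is also a minimum in the complex plane, because the coefficient of $(\mathrm{Im}\,\beta)^2$ in $F$ is $\int\psi^2\cos^2v-\delta\to1$. This proves Eq. (9).

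## References

[1] K. Baumann, C. Guerlin, F. Brennecke and T. Esslinger, Nature **464**, 1301 (2010).

[2] F. Mivehvar, F. Piazza, T. Donner and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[3] P. Zupancic *et al.*, Phys. Rev. Lett. **123**, 233601 (2019); arXiv:1905.10377.

[4] J. Keeling, M. J. Bhaseen and B. D. Simons, Phys. Rev. Lett. **105**, 043001 (2010).

[5] F. Piazza and H. Ritsch, Phys. Rev. Lett. **115**, 163601 (2015).

[6] H. Keßler, J. G. Cosme, M. Hemmerling, L. Mathey and A. Hemmerich, arXiv:1905.02751.

[7] W. Qin, D.-C. Zheng, Z.-D. Wu, Y.-H. Chen and R. Liao, arXiv:2503.00468.

[8] J.-Y. Lin, W. Qin and R. Liao, arXiv:2601.07772.

[9] D. Baur *et al.*, arXiv:2504.17730.

[10] A. Baumgärtner *et al.*, arXiv:2407.09227.

[11] X. Li *et al.*, arXiv:2004.08398.

[12] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[13] B. Simon, Ann. Phys. (N.Y.) **146**, 209 (1983).

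[14] B. Helffer and J. Sjöstrand, Ann. Inst. H. Poincaré Phys. Théor. **46**, 353 (1987).

[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
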